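# A Short Proof that Disjointed Coverings Characterise Underlying Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell et al. proved that the underlying treewidth of a graph class is determined by the disjointed coverings of its members. We give a short, self-contained proof of this theorem, in which the required partition is built greedily, one part at a time. The proof also improves the bound. If $G$ has treewidth less than $k$ and a $(c,f)$-disjointed $\ell$-covering, then $G$ is contained in $H\boxtimes K_m$ with $\operatorname{tw}(H)\le c$ and $m\le 2\ell\max\{1,f(3k)\}$. The previous bound was $\max\{12\ell k,\,2c\ell f(12k)\}$.

## 1 Introduction

A product structure theorem places each graph of a given class inside a strong product of simpler graphs. The best-known example concerns planar graphs [8]. Campbell, Clinch, Distel, Gollin, Hendrey, Hickingbotham, Huynh, Illingworth, Tamitegama, Tan and Wood [3] developed such a theory for graphs of bounded treewidth. They defined the *underlying treewidth* of a class $\mathcal G$ as the least $c$ admitting a function $h$ such that each $G\in\mathcal G$ is contained in $H\boxtimes K_{h(\operatorname{tw}(G))}$ for some graph $H$ of treewidth at most $c$. Here "contained in" means isomorphic to a subgraph of.

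Their main theorem characterises this parameter by a separation property called disjointedness (Theorems 2 and 8 below). Its core is the following statement [3, Lemma 8], whose terms are defined in Sections 2 and 3. If $c\ge1$, $\operatorname{tw}(G)<k$, and $G$ has a $(c,f)$-disjointed $\ell$-covering, then

$$\operatorname{tpw}_c(G)\le\max\{12\ell k,\ 2c\ell f(12k)\}.\tag{1}$$

Later papers obtained stronger results for excluded minors [4, 7, 10] and for bounded degree [6], by arguments specific to those classes. We know of no proof of the general theorem other than the original. This paper gives a simpler one, which also strengthens (1).

**The Proof:** In [3], inequality (1) is proved by induction over subgraphs. The hypothesis prescribes $c-1$ parts and a subset $R$ of one more part, whose final size must be at most $2\ell(|R|-2k)$. The argument needs three cases, an inner claim, a lemma on restricting coverings, and three gluing steps, two of which merge parts.

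In our proof the graph and the covering stay fixed, and a part is never changed once it is chosen. We apply disjointedness to small sets covering the neighbourhood of an unpartitioned component, instead of to whole parts. A single extension step then suffices (Lemma 5). Treewidth is used only to keep these neighbourhoods small (Lemma 6). Since no parts are merged, the factor $c$ in (1) disappears. For the converse, one application of the Helly property replaces the case analysis in [3] (Lemma 4).

**Earlier Ideas:** The closest argument is that of Distel, Kaul, Kaul and Wood [6], for $c=1$ and bounded degree. They enlarge each new part so that every remaining component has at most $4k$ neighbours in it. Lemma 6 is a variant of that step, with a direct proof. Related statements appear in [1], [2] and [7, Lemma 8]. Building a partition in which each remaining component attaches to a clique of parts is the method of chordal partitions; see [9, 10]. Using disjointedness to exchange an old part for a new one comes from [3], as does the proof of Lemma 3. Our contribution is the invariant (2) and the choice of part (3), which make the greedy approach work for every $c$ and every covering.

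**Consequences:** The applications in [3] use only the statement of (1), so they can all be based on the new proof. For completeness, Section 4 derives the principal ones, concerning planar, $K_t$-minor-free, $K_{s,t}$-minor-free and monotone classes. That section is not needed for the main theorem.

## 2 Preliminaries

### 2.1 Basic Definitions

Graphs are finite and simple. We write $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. For a subgraph $F$ of $G$, let $N_G(F)$ be the set of vertices outside $F$ with a neighbour in $F$. A class is *monotone* if it contains all subgraphs of its members.

### 2.2 Tree-Decompositions

A *tree-decomposition* of $G$ assigns a *bag* $W_x\subseteq V(G)$ to each node $x$ of a tree $T$. The ends of each edge must share a bag, and the nodes whose bags contain a given vertex must form a non-empty subtree. The *treewidth* $\operatorname{tw}(G)$ is the least $w$ for which there is a tree-decomposition with all bags of size at most $w+1$. We need four standard facts.

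- **(T1)** If $F$ is a connected subgraph of $G$, then the nodes whose bags meet $F$ form a subtree $T_F$. The bags of $T_F$ cover $V(F)\cup N_G(F)$.
- **(T2)** A connected subgraph that meets bags on both sides of an edge $xy$ of $T$ also meets $W_x\cap W_y$.
- **(T3)** Pairwise intersecting subtrees of a tree have a common node (the Helly property).
- **(T4)** If $\operatorname{tw}(H)\le c$, then this remains true after adding a vertex whose neighbourhood is a clique of size at most $c$.

### 2.3 Partitions

An *$H$-partition* of $G$ divides $V(G)$ into disjoint, possibly empty, *parts* $(V_x: x\in V(H))$, such that $xy\in E(H)$ whenever $x\neq y$ and some edge of $G$ joins $V_x$ to $V_y$. Its *width* is the largest size of a part. It is a *$c$-tree-partition* if $\operatorname{tw}(H)\le c$. Let $\operatorname{tpw}_c(G)$ be the least width of a $c$-tree-partition of $G$.

Having an $H$-partition of width at most $m$ is the same as being contained in $H\boxtimes K_m$. So $\mathcal G$ has underlying treewidth at most $c$ exactly when $\operatorname{tpw}_c$ is bounded on $\mathcal G$ by a function of treewidth.

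**Observation 1.** *Given a $c$-tree-partition of $G$, there is a tree-decomposition of $G$ in which each bag is a union of at most $c+1$ parts, and adjacent bags intersect in a union of at most $c$ parts.*

*Proof.* Take a tree-decomposition of $H$ with bags of size at most $c+1$. Contract each tree edge that joins equal bags, so that adjacent bags share at most $c$ vertices. Now replace each vertex of $H$ by its part. ∎

## 3 Disjointed Coverings

An *$\ell$-covering* of $G$ is a family $\beta$ of sets of size at most $\ell$ whose union is $V(G)$. It is an *$\ell$-partition* if these sets are pairwise disjoint. Let $\beta[t]$ be the family of all unions of at most $t$ members of $\beta$. In particular, $\varnothing\in\beta[t]$.

For a list $\mathbf B=(B_1,\dots,B_c)$ of vertex sets, put
$$B_i':=B_i\setminus(B_1\cup\dots\cup B_{i-1})\qquad\text{and}\qquad G-\mathbf B:=G-(B_1\cup\dots\cup B_c).$$
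Call a connected subgraph $F$ of $G-\mathbf B$ *$\mathbf B$-full* if $N_G(F)$ meets each of $B_1',\dots,B_c'$.

A covering $\beta$ is *$(c,d)$-disjointed* if, for each $\mathbf B\in\beta^c$ and each component $X$ of $G-\mathbf B$, some set $Q\subseteq V(X)$ of size at most $d$ meets every $\mathbf B$-full subgraph of $X$. Equivalently, no component of $X-Q$ is $\mathbf B$-full, which is how the definition is given in [3]. For $f\colon\mathbb N\to\mathbb R^+$, the covering $\beta$ is *$(c,f)$-disjointed* if $\beta[t]$ is $(c,f(t))$-disjointed for all $t\in\mathbb N$.

**Theorem 2** ([3, Theorem 4])**.** *Let $c\in\mathbb N_0$, and let $\mathcal G$ be a class of bounded treewidth. The following statements are equivalent, where $d$, $\ell$ and $f$ may depend on $\mathcal G$ but not on $G$.*

- *(a) $\operatorname{tpw}_c$ is bounded on $\mathcal G$.*
- *(b) Each $G\in\mathcal G$ has a $(c,d)$-disjointed $\ell$-partition.*
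- *(c) Each $G\in\mathcal G$ has a $(c,d)$-disjointed $\ell$-covering.*
- *(d) Each $G\in\mathcal G$ has a $(c,f)$-disjointed $\ell$-partition.*
- *(e) Each $G\in\mathcal G$ has a $(c,f)$-disjointed $\ell$-covering.*

*Proof.* The implications (b)⇒(c) and (d)⇒(e) are immediate. The rest follow from the lemmas below: Lemma 3 gives (b)⇒(d) and (c)⇒(e), Lemma 4 gives (a)⇒(b), and Lemma 5 gives (e)⇒(a). ∎

**Lemma 3.** *If $\beta$ is a $(c,d)$-disjointed covering of $G$, then $\beta[t]$ is $(c,dt^c)$-disjointed for all $t\in\mathbb N$.*

*Proof.* Let $\mathbf B=(B_1,\dots,B_c)$, where $B_i$ is the union of a family $\beta_i\subseteq\beta$ of size at most $t$. Let $X$ be a component of $G-\mathbf B$. For each $\mathbf A\in\beta_1\times\dots\times\beta_c$, the graph $X$ lies in one component of $G-\mathbf A$. So some $Q_{\mathbf A}\subseteq V(X)$ of size at most $d$ meets every $\mathbf A$-full subgraph of $X$.

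Let $F\subseteq X$ be $\mathbf B$-full. For each $i$, choose $b_i\in N_G(F)\cap B_i'$ and $A_i\in\beta_i$ containing $b_i$. Since $A_j\subseteq B_j$ for all $j$, we have $b_i\in A_i'$. Thus $F$ is $(A_1,\dots,A_c)$-full. Hence $F$ meets $\bigcup_{\mathbf A}Q_{\mathbf A}$, a set of size at most $dt^c$. ∎

Next we show that disjointedness is necessary.

**Lemma 4.** *The non-empty parts of a $c$-tree-partition of $G$ of width at most $\ell$ form a $(c,\max\{c,1\}\ell)$-disjointed $\ell$-partition.*

*Proof.* If $c=0$, then each component $X$ of $G$ lies in one part, and we take $Q=V(X)$. Now let $c\ge1$, let $\mathbf B$ be a list of $c$ parts, and let $X$ be a component of $G-\mathbf B$. We may assume that $X$ has a $\mathbf B$-full subgraph, so $B_1,\dots,B_c$ are distinct. Take the tree-decomposition from Observation 1.

Let $F$ and $F'$ be $\mathbf B$-full subgraphs of $X$. Suppose that an edge $xy$ of $T$ separates $T_F$ from $T_{F'}$. By (T1), each $B_i$ lies in a bag on each side of $xy$, and so lies in $W_x\cap W_y$. By (T2), this intersection also meets $X$. It therefore meets $c+1$ parts, a contradiction.

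So the subtrees $T_F$, for $\mathbf B$-full $F\subseteq X$, pairwise intersect. Each also meets the subtree of nodes whose bags contain $B_1$. By (T3), some bag $W$ contains $B_1$ and meets every such $F$. Take $Q:=W\cap V(X)$, which lies in the at most $c$ parts of $W$ other than $B_1$. ∎

The main step is sufficiency.

**Lemma 5.** *Let $c\in\mathbb N_0$ and $d,k,\ell\in\mathbb N$. Let $G$ be a graph with $\operatorname{tw}(G)<k$, and let $\beta$ be an $\ell$-covering of $G$ such that $\beta[3k]$ is $(c,d)$-disjointed. Then $\operatorname{tpw}_c(G)\le 2\ell d$.*

If $\beta$ is $(c,f)$-disjointed, then taking $d=\max\{1,\lfloor f(3k)\rfloor\}$ gives the bound in the abstract. Since $\beta[3k]\subseteq\beta[12k]$, we may also take $d=\max\{1,\lfloor f(12k)\rfloor\}$. This gives (1) for every $f$, monotone or not.

The treewidth of $G$ enters the proof only through the next lemma.

**Lemma 6.** *Let $k\in\mathbb N$ and $\operatorname{tw}(G)<k$. Every $Q\subseteq V(G)$ is contained in a set $R\subseteq V(G)$ such that $|R|\le2|Q|$ and $|N_G(Z)|<3k$ for each component $Z$ of $G-R$.*

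*Proof.* Use induction on $|Q|$. If $|Q|<2k$, take $R=Q$. Otherwise, root a tree-decomposition of $G$ with bags of size at most $k$. Let $D_x$ be the union of the bags at $x$ and its descendants. Choose a deepest node $x$ with $a:=|Q\cap D_x|\ge2k$, and put
$$G':=G-(D_x\setminus W_x),\qquad Q':=(Q\setminus D_x)\cup W_x.$$
Since $|Q'|\le|Q|-a+k<|Q|$, induction gives a set $R'$ for $G'$ and $Q'$. Let $R:=R'\cup Q$. Then $R\cap V(G')=R'$, and
$$|R|\le 2(|Q|-a+k)+a\le2|Q|.$$

Let $Z$ be a component of $G-R$. Since $W_x\subseteq R$, the subtree $T_Z$ avoids $x$. If $T_Z$ contains no descendant of $x$, then by (T1), $Z$ is a component of $G'-R'$ with $N_G(Z)=N_{G'}(Z)$, and we are done. Otherwise $T_Z$ lies in the subtree rooted at a child $y$ of $x$. Then
$$N_G(Z)\subseteq R\cap D_y\subseteq W_x\cup(Q\cap D_y),$$
and this set has fewer than $k+2k$ vertices by the choice of $x$. ∎

*Proof of Lemma 5.* Call $U\subseteq V(G)$ *good* if $G[U]$ has an $H$-partition $(V_x:x\in V(H))$ of width at most $2\ell d$, with $\operatorname{tw}(H)\le c$, such that the following holds. Each component $X$ of $G-U$ has a list $(B_1,x_1),\dots,(B_c,x_c)$, where $\{x_1,\dots,x_c\}$ is a $c$-clique of $H$, each $B_i\in\beta[3k]$ is disjoint from $X$, and

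$$\text{each } v\in N_G(X)\text{ lies in some } B_i,\text{ and } v\in V_{x_i}\text{ for the first such } i.\tag{2}$$

The empty set is good: take $H=K_c$, with all parts and all sets $B_i$ empty. Let $U$ be a maximal good set. If $U=V(G)$ we are done, so suppose that $G-U$ has a component $X$, with list as above.

*Choosing a new part.* Let $\mathbf B=(B_1,\dots,B_c)$. These sets avoid $X$ and cover $N_G(X)$, so $X$ is a component of $G-\mathbf B$. Hence some $Q\subseteq V(X)$ with $|Q|\le d$ meets every $\mathbf B$-full subgraph of $X$. As $d\ge1$, we may assume that $Q\ne\varnothing$. Let $R\supseteq Q$ be given by Lemma 6, applied in $X$.

For each $v\in R$, fix $C_v\in\beta$ containing $v$. For each component $Z$ of $X-R$, let $C_Z:=\bigcup_{v\in N_X(Z)}C_v$, which belongs to $\beta[3k]$. Define

$$P:=R\ \cup\ \bigcup_Z\big(C_Z\cap V(Z)\big).\tag{3}$$

Then $\varnothing\neq P\subseteq V(X)$. Also $P\subseteq\bigcup_{v\in R}C_v$, so $|P|\le\ell|R|\le2\ell d$. Add to $H$ a vertex $y$ adjacent to $x_1,\dots,x_c$, and set $V_y:=P$. By (2) and (T4), this gives a $c$-tree-partition of $G[U\cup P]$ of width at most $2\ell d$.

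*Updating the lists.* The components of $G-U$ other than $X$ keep their lists. Let $Y$ be a component of $X-P$, and let $Z$ be the component of $X-R$ containing $Y$. Since $Y$ avoids $Q$, it is not $\mathbf B$-full, so $N_G(Y)\cap B_j'=\varnothing$ for some $j$. Form the list of $Y$ from that of $X$ by deleting $(B_j,x_j)$ and appending $(C_Z,y)$ at the end. The vertices in this list form a $c$-clique. Its sets avoid $Y$, because $C_Z\cap V(Z)\subseteq P$. It remains to check (2) for each $v\in N_G(Y)$.

- Suppose $v\notin V(X)$. Then $v\in N_G(X)$, so $v\in B_i'\cap V_{x_i}$ for some $i$, and $i\ne j$. In the new list, $B_i$ is still the first set containing $v$.
- Suppose $v\in V(X)$. Then $v\in P=V_y$, and $v$ lies in none of $B_1,\dots,B_c$. Moreover, $v$ belongs to $N_X(Z)$ or to $P\cap V(Z)$, both of which are subsets of $C_Z$. So $C_Z$ is the first set containing $v$.

Thus $U\cup P$ is good, contrary to the maximality of $U$. ∎

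Combining Lemmas 3 and 5 improves the bound $2cd\ell(12k)^c$ of [3, Corollary 10].

**Corollary 7.** *Let $c\in\mathbb N_0$ and $d,k,\ell\in\mathbb N$. If $\operatorname{tw}(G)<k$ and $G$ has a $(c,d)$-disjointed $\ell$-covering, then $\operatorname{tpw}_c(G)\le2d\ell(3k)^c$.*

For example, if $G$ has maximum degree $\Delta\ge1$, then its partition into singletons is $(1,\Delta)$-disjointed, so $\operatorname{tpw}_1(G)\le6k\Delta$. Earlier bounds include $24k\Delta$ in [5] and $k(8\Delta-3)$ in [6]. The latter also controls the degree and order of the tree, which we do not.

The characterisation of underlying treewidth now follows.

**Theorem 8** ([3, Theorem 11])**.** *Let $c\in\mathbb N_0$. A class $\mathcal G$ has underlying treewidth at most $c$ if and only if there is a function $g\colon\mathbb N_0\to\mathbb N$ such that each $G\in\mathcal G$ has a $(c,g(\operatorname{tw}(G)))$-disjointed $g(\operatorname{tw}(G))$-partition.*

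*Proof.* If $\operatorname{tpw}_c(G)\le h(\operatorname{tw}(G))$ on $\mathcal G$, then $g=(c+1)h$ works by Lemma 4. Conversely, apply Corollary 7 with $k=\operatorname{tw}(G)+1$ and $d=\ell=g(\operatorname{tw}(G))$. ∎

## 4 Excluding a Minor or a Topological Minor

The counting argument and the graphs $G_{c,\ell}$ in this section are taken from [3]. The necessity in Theorem 11 is proved more directly than it is there. We use two classical results.

- **Mader [11].** For each $r$ there is an integer $D$ such that every graph with no $K_r$ topological minor is $D$-degenerate.
- **Robertson and Seymour [12, (8.7)].** If $\operatorname{tw}(G)<k$ and a family of connected subgraphs of $G$ has no $n+1$ pairwise disjoint members, then some set of at most $nk$ vertices meets all its members.

**Lemma 9.** *Fix $c,m,r\in\mathbb N$. Let $G$ have treewidth less than $k$ and no $K_r$ topological minor. Suppose that for each set $A$ of $c$ vertices, no component of $G-A$ contains $m$ disjoint connected subgraphs $F$ with $A\subseteq N_G(F)$. Then $\operatorname{tpw}_c(G)=O(k^2)$.*

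*Proof.* Let $\beta$ be the partition into singletons, let $\mathbf B\in\beta[3k]^c$, and put $S:=B_1\cup\dots\cup B_c$. Let $F_1,\dots,F_n$ be disjoint $\mathbf B$-full subgraphs of a component $X$ of $G-\mathbf B$. For each $j$, choose a $c$-set $A_j\subseteq S\cap N_G(F_j)$. By assumption, each set is chosen fewer than $m$ times.

Start with the edgeless graph $J$ on $S$. For $j=1,\dots,n$, if $A_j$ is not yet a clique of $J$, add one missing edge inside $A_j$. This edge can be routed through $F_j$, so $J$ is a topological minor of $G$ and is $D$-degenerate. Hence $J$ has at most $D|S|$ edges and at most $2^D|S|$ non-empty cliques. For each $j$, either an edge was added or $A_j$ is a clique. Therefore $n\le(D+m2^D)|S|=O(k)$.

So $O(k^2)$ vertices meet all $\mathbf B$-full subgraphs of $X$, and Lemma 5 applies. ∎

For lower bounds, let $G_{1,\ell}$ be the path on $\ell+1$ vertices. For $c\ge2$, form $G_{c,\ell}$ from $\ell$ disjoint copies of $G_{c-1,\ell}$ by adding a dominant vertex. Then $\operatorname{tw}(G_{c,\ell})=c$, and

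$$\text{for any }\ell\text{-partition of }G_{c,\ell},\text{ some }(c+1)\text{-clique meets }c+1\text{ parts.}\tag{4}$$

This is clear for $c=1$. For $c\ge2$ it follows by induction, since some copy of $G_{c-1,\ell}$ avoids the part of the dominant vertex. By (4), $\operatorname{tpw}_{c-1}(G_{c,\ell})>\ell$. So a class containing $G_{c,\ell}$ for all $\ell$ has underlying treewidth at least $c$.

**Theorem 10** ([3])**.** *The underlying treewidth is $t-2$ for $K_t$-minor-free graphs ($t\ge2$), is $s$ for $K_{s,t}$-minor-free graphs ($s\ge 1$ and $t\ge\max\{s,3\}$), and is $3$ for planar graphs. In each case, width $O(k^2)$ suffices for graphs of treewidth less than $k$.*

*Proof.* The $K_2$-minor-free graphs are edgeless, so let $t\ge3$. Suppose that a component $X$ of $G-A$ contains $t$ disjoint connected subgraphs, each adjacent to every vertex of $A$. Grow them until they cover $X$, so that two of them are adjacent, and contract each to a vertex. If $|A|=s$, we obtain a $K_{s,t}$ minor. If $|A|=t-2$, contracting the other $t-2$ vertices into distinct vertices of $A$ gives a $K_t$ minor. So Lemma 9 with $m=t$ gives the upper bounds. These include the planar case, since planar graphs are $K_5$-minor-free.

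For the lower bounds, $G_{t-2,\ell}$ has treewidth $t-2$ and so has no $K_t$ minor. The graph $G_{2,\ell}$ is outerplanar, so $G_{3,\ell}$ is planar. Finally, $G_{s,\ell}$ has no $K_{s,\max\{s,3\}}$ minor. This holds for $s=1$ and $s=2$, where the graph is a path and outerplanar respectively. For $s\ge3$, a $K_{s,s}$ minor would yield a $K_{s-1,s}$ minor in one copy of $G_{s-1,\ell}$, contrary to induction. ∎

**Theorem 11** ([3])**.** *The underlying treewidth of a monotone class $\mathcal G$ is finite exactly when some graph is a topological minor of no member of $\mathcal G$.*

*Proof.* If $\mathcal G$ excludes a topological minor, then it excludes $K_p$ for some $p\ge2$. Lemma 9 applies with $c=r=p$ and $m=\binom p2$. Indeed, $m$ subgraphs as in that lemma would give a subdivision of $K_p$ with $A$ as its set of branch vertices.

Conversely, suppose that $\operatorname{tpw}_c(G)\le h(\operatorname{tw}(G))$ on $\mathcal G$, where $c\ge1$ and $h$ takes values in $\mathbb N$. Put $\ell:=h(c+1)$. Form $M$ from $G_{c+1,\ell}$ by giving the ends of each edge $c\ell+1$ new common neighbours of degree 2. Every subdivision of $M$ has treewidth $c+1$.

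Suppose that some subdivision $G$ of $M$ lies in $\mathcal G$. Apply Observation 1 to a $c$-tree-partition of $G$ of width at most $\ell$. Adjacent bags share at most $c\ell$ vertices. The ends of each edge of $G_{c+1,\ell}$ are joined in $G$ by more than $c\ell$ internally disjoint paths, so by (T2) they share a bag. By (T3), every clique of $G_{c+1,\ell}$ then lies in a bag. By (4), some bag meets $c+2$ parts, a contradiction. Since $\mathcal G$ is monotone, it excludes $M$ as a topological minor. ∎

## References

[1] H. L. Bodlaender. A note on domino treewidth. *Discrete Math. Theor. Comput. Sci.* 3:141–150, 1999.

[2] H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh and D. M. Thilikos. (Meta) Kernelization. arXiv:0904.0727.

[3] R. Campbell, K. Clinch, M. Distel, J. P. Gollin, K. Hendrey, R. Hickingbotham, T. Huynh, F. Illingworth, Y. Tamitegama, J. Tan and D. R. Wood. Product structure of graph classes with bounded treewidth. *Combin. Probab. Comput.* 33:351–376, 2024. Statement numbers refer to arXiv:2206.02395.

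[4] Z. Deng, Z. Liu and C. Wu. Sharp linear bound on underlying treewidth for graphs excluding a minor. arXiv:2612.42730.

[5] G. Ding and B. Oporowski. Some results on tree decomposition of graphs. *J. Graph Theory* 20:481–499, 1995.

[6] M. Distel, N. Kaul, R. Kaul and D. R. Wood. Tree-partitions and small-spread tree-decompositions. arXiv:2604.05690.

[7] V. Dujmović, R. Hickingbotham, J. Hodor, G. Joret, H. La, P. Micek, P. Morin, C. Rambaud and D. R. Wood. The grid-minor theorem revisited. arXiv:2307.02816.

[8] V. Dujmović, G. Joret, P. Micek, P. Morin, T. Ueckerdt and D. R. Wood. Planar graphs have bounded queue-number. *J. ACM* 67(4):22, 2020.

[9] J. van den Heuvel, P. Ossona de Mendez, D. Quiroz, R. Rabinovich and S. Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. *European J. Combin.* 66:129–144, 2017.

[10] F. Illingworth, A. Scott and D. R. Wood. Product structure of graphs with an excluded minor. arXiv:2104.06627.

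[11] W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174:265–268, 1967.

[12] N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. *J. Combin. Theory Ser. B* 41:92–114, 1986.
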